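\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}

\newcommand{\Up}{\mathbf{u}}
\newcommand{\Down}{\mathbf{d}}
\newcommand{\Left}{\mathbf{l}}
\newcommand{\Right}{\mathbf{r}}
\newcommand{\per}{\operatorname{per}}

\title{An Optimal Sublinear-Time Algorithm\\
for Tiling the Plane Isohedrally\\
with a Polyomino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tiling is \emph{isohedral} if its symmetries act transitively on its tiles.
We show that a constant number of standard substring queries to the boundary of a polyomino decide whether it tiles the plane isohedrally.
For a polyomino with $n$ edges, this gives an $O(n/\log n)$-time algorithm on the word RAM, which is optimal and improves the $O(n\log^2 n)$ bound of Langerman and Winslow.
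It also gives $O(g\log n)$ time for a boundary described by a grammar of size $g$, logarithmic time per edit for a changing boundary, and $\widetilde{O}(\sqrt{n})$ quantum time.
The query bound extends to all polygons, and $2^{O(k)}$ queries decide whether there is a tiling with at most $k$ orbits of tiles.
\end{abstract}

\section{Introduction}

Part of Hilbert's 18th problem~\cite{Hilbert} asks whether a shape that tiles space must also do so \emph{isohedrally}, with the symmetries of the tiling acting transitively on the tiles.
Heesch~\cite{Heesch} showed that this fails even in the plane.
Heesch and Kienzle~\cite{HK} later described the shapes that do tile the plane isohedrally by finitely many ways of cutting the boundary into matching pieces, and Gr\"unbaum and Shephard~\cite{GS} sorted the tilings into 81 types.
Dress~\cite{Dress} and Huson~\cite{Huson} developed a combinatorial theory of tilings with any finite number $k$ of orbits.

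Algorithmic work has centered on polyominoes, given by a boundary word of length $n$.
For tilings by translation, the polynomial-time algorithm of Wijshoff and van Leeuwen~\cite{WL} and the criterion of Beauquier and Nivat~\cite{BN} led eventually to an $O(n)$-time algorithm of Winslow~\cite{Winslow}.
For general isohedral tilings, Keating and Vince~\cite{KV} obtained $O(n^{18})$ time.
Langerman and Winslow~\cite{LW} reduced this to $O(n\log^2 n)$, the best published bound.
They asked for linear time, for an extension to polygons, and for an efficient algorithm for $k$ orbits, where they estimate that a method of Myers~\cite{Myers} takes $n^{O(k^2)}$ time.

Here we show that all of these problems reduce to a number of string queries that \emph{does not depend on $n$}.
The queries are longest common extension and internal pattern matching, the primitives of the PILLAR model of Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW}.
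A boundary word fits in $O(n/\log n)$ machine words, and known data structures then decide isohedrality within the time needed to read it.
The case of $k$ orbits costs only an additive $2^{O(k)}$.
Other implementations of the queries handle compressed boundaries, which may be exponentially longer than their descriptions, and boundaries that are being edited.

Several ideas come from earlier work.
The pieces of a boundary factorization are maximal, and some piece is long enough to be found from a few sample positions; both observations are used in~\cite{Winslow,LW}.
Treating periodic and aperiodic samples separately is standard in string matching, e.g.~\cite{CKW,KRRW}.
Guessing the pieces of a factorization at decreasing scales, while postponing the periodic ones, resembles the algorithm of Bulteau and Komusiewicz~\cite{BK} for common string partitions.
The new ingredient is a procedure that recovers a factorization into $m$ pieces from $O(m)$ bits of advice, however long or repetitive the word is.

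\section{Definitions}

\textbf{Polygon and polyomino.}
A \emph{polygon} is a closed disk bounded by a simple polygonal curve.
Its \emph{corners} are the boundary points with interior angle other than $\pi$, and its \emph{sides} join consecutive corners.
A \emph{polyomino} is a polygon bounded by unit edges of the square lattice.
Its \emph{boundary word} lists their directions $\Up,\Down,\Left,\Right$ in clockwise order.
As in~\cite{LW}, the input is promised to be such a word.

\textbf{Tiling.}
A \emph{tiling} by $P$ is a covering of the plane by congruent copies of $P$ with disjoint interiors.
Reflections are allowed, and tiles need not respect a common lattice.
A tiling is \emph{$k$-isohedral} if its symmetry group has at most $k$ orbits of tiles, and \emph{isohedral} if it has one.
(The definition in~\cite{LW} asks for exactly $k$ orbits. The least feasible $k$ is the same.)

\textbf{Angle word.}
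For a polyomino, divide each unit edge into eight equal parts.
The \emph{angle word} $T$ lists, clockwise from a lattice point, the interior angles at the $8n$ points of division.
For a general polygon, $T$ alternately lists the angles at the corners and the lengths of the sides, beginning with a corner.
The \emph{complement} of an angle $\alpha$ is $\overline{\alpha}=2\pi-\alpha$, and a length is its own complement.
Words are complemented letter by letter.

\textbf{Period and run.}
For an interval $X$ of positions in a word, $\per(X)$ is the least period of the factor that $X$ spells.
If $|X|\geq 2\per(X)$, the \emph{run} of $X$ is the maximal interval containing $X$ that has period $\per(X)$.

\textbf{Query.}
Let $S$ be the concatenation of $TT$, its complement, and the reverses of these two words.
Factors of $S$ are specified by their endpoints.
A \emph{query} is one of the following:
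\begin{itemize}
\item Read a letter of $S$.
\item \emph{LCE}: find the length of the longest common prefix of two factors.
\item \emph{IPM}: given factors $X$, $Z$ with $|Z|<2|X|$, find all occurrences of $X$ in $Z$.
\end{itemize}
The occurrences in an IPM query form an arithmetic progression (see~\cite{KRRW}), and are returned as one.
If there are at least three, the difference is $\per(X)$.
Two LCE queries compute the run of an interval whose least period is known.

\textbf{Time.}
We use the word RAM with $\Theta(\log n)$-bit words.
A word over a fixed alphabet is \emph{packed} if it is stored with $\Theta(\log n)$ letters per machine word.
For general polygons, exact arithmetic on lengths and angles also has unit cost.

\section{Proof Overview}

The main result is the following.

\begin{theorem}
\label{thm:main}
Let $P$ be a polyomino or a polygon, and let $k\geq1$.
It can be decided with $2^{O(k)}$ queries and $2^{O(k)}$ additional time whether $P$ has a $k$-isohedral tiling.
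In particular, $O(1)$ queries decide whether $P$ has an isohedral tiling.
\end{theorem}

The algorithm is deterministic and returns a description of a tiling if one exists.
Section~\ref{sec:times} derives the running times below and proves the first of them optimal for fixed $k$.

\begin{theorem}
\label{thm:times}
Whether a polyomino with $n$ edges has a $k$-isohedral tiling can be decided:
\begin{enumerate}
\item In $O(n/\log n)+2^{O(k)}$ deterministic time, given the packed boundary word.
\item In $(O(g)+2^{O(k)})\log n$ time, given a straight-line grammar of size $g$ for the boundary word.
\item In $2^{O(k)}\log N$ time, for a word maintained under insertions and deletions of letters and moves of factors in $O(\log N)$ time each.
Here $N$ bounds the length and the number of updates, and the time bounds hold with high probability.
\item In $2^{O(k)}\sqrt{n}\log^{O(1)}n$ quantum time with bounded error, given oracle access to the boundary word.
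\item For fixed $k$, in $O(n)$ time using $O(1)$ machine words besides the read-only input.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} does not treat the boundary criteria one at a time.
Section~\ref{sec:gluings} describes every $k$-isohedral tiling by a \emph{gluing} of $O(k)$ boundary paths in pairs.
There are $2^{O(k)}$ combinatorial possibilities, and whether a gluing gives a tiling depends only on its combinatorics and the angles at the ends of the paths.

Section~\ref{sec:paired} solves the resulting problem on words.
A long piece is sampled, and an IPM query finds the possible positions of the sample's partner.
If there are few, we guess the right one and extend the match.
If there are many, the piece either passes the end of a run, which again fixes its alignment, or lies inside a run.
In the last case it may slide, so we record only the run.
Once all unknown pieces are short compared with the largest recorded period, the lengths of the pieces with that period satisfy a linear system.
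For a suitably extremal factorization, the system has a unique solution.
Three charging arguments bound all of the guesses together by $O(k)$ bits.
Section~\ref{sec:reduction} combines the two parts.

\section{Gluings}
\label{sec:gluings}

A tile may have a nontrivial stabilizer, so we first divide $P$ by some of its symmetries.
Let $v_0$ be the boundary point at which $T$ starts.
If $P$ has reflection symmetries, let $v_1,v_2$ be two consecutive boundary points on their axes.
A \emph{base} $(H,F)$ is obtained as follows.
Choose $r\in\{1,2,3,4,6\}$ such that $P$ has a rotation of order $r$, and choose one of the points $v_i$.
Let $H$ be generated by this rotation and, if $i\neq0$, the reflection fixing $v_i$.
Let $F$ be the clockwise boundary path from $v_i$ whose length is the perimeter divided by $|H|$.

The quotient $P/H$ is a closed disk.
If $i=0$, its boundary is $F$ with the ends identified.
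Otherwise its boundary consists of $F$ and a \emph{mirror path}, the image of the axes of $H$.
Every boundary point on an axis is carried to $v_1$ or $v_2$ by a rotation of $P$.
So every group of symmetries of $P$ whose rotation subgroup has order $1$, $2$, $3$, $4$, or $6$ is conjugate, by a symmetry of $P$, to the group of a base.

There are at most 15 bases, and $O(1)$ queries find them.
An LCE query tests whether $T$ is invariant under a shift by $|T|/r$.
The reflections correspond to the occurrences of the reverse of $T$ in $TT$ without its last letter, which one IPM query returns.

\begin{definition}
A \emph{gluing} of $P$ consists of disjoint copies of bases $(H_1,F_1),\dots,(H_j,F_j)$, with repetition allowed, and a finite set of \emph{breaks} on the paths $F_i$ that includes their ends.
The breaks divide the paths into \emph{seams}.
Each seam $e$ has an arclength-preserving bijection $\varphi_e$ onto a seam $e'$, with $\varphi_{e'}=\varphi_e^{-1}$.
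For every interior point $x$ of $e$, the angles of $P$ at $x$ and $\varphi_e(x)$ sum to $2\pi$.
\end{definition}

We allow $e'=e$.
Then $e$ is a \emph{mirror seam} if $\varphi_e$ is the identity, and is \emph{folded} otherwise.
Let $X$ be the space obtained from the disks $P/H_i$ by identifying each $x\in e$ with $\varphi_e(x)$.
The images of the breaks in $X$ are \emph{nodes}, and the angle of a node is the total angle of the disks there.

A gluing is \emph{flat} if every node on a mirror path or mirror seam has angle $\pi/r$, and every other node has angle $2\pi/r$, where $r\in\{1,2,3,4,6\}$ may depend on the node.
It is \emph{tight} if, for each end $x$ of each seam $e$, either one of $x,\varphi_e(x)$ is an end of its path $F_i$, or the angles of $P$ at these points sum to less than $2\pi$.
The \emph{scheme} of a gluing records the bases, the number of seams on each path, the partner of each seam, and whether each $\varphi_e$ preserves direction.
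Flatness depends only on the scheme and the angles of $P$ at the breaks.

\subsection{Gluings and tilings}

We use the classical fact that every compact connected Euclidean 2-orbifold is the quotient of the plane by a discrete group of isometries; see~\cite[Chapter~13]{Thurston} or~\cite[Section~13.3]{Ratcliffe}.

\begin{lemma}
\label{lem:sufficient}
If $P$ has a flat gluing with at most $k$ bases, then $P$ has a $k$-isohedral tiling.
\end{lemma}

\begin{proof}
Every point of $X$ has a neighborhood isometric to a round disk modulo a finite group of isometries.
At nodes this is flatness.
Interior points of mirror seams have half-disks, midpoints of folded seams have cones of angle $\pi$, and other interior points of seams have disks.
The remaining points have neighborhoods in a single $P/H_i$.
So a component of $X$ is $\mathbb{R}^2/\Gamma$ for a discrete group $\Gamma$.

The interior $P^\circ$ of $P$ is simply connected.
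Hence each component of the preimage of $P^\circ/H_i$ in the plane has the form $P^\circ/H'$ with $H'\leq H_i$.
It has no singular points, while every symmetry of $P$ fixes an interior point.
So $H'$ is trivial and the component is congruent to $P^\circ$.
The closures of these components tile the plane, and $\Gamma$ has at most $k$ orbits on them.
\end{proof}

\begin{lemma}
\label{lem:necessary}
If $P$ has a $k$-isohedral tiling with symmetry group $\Gamma$, then $P$ has a tight flat gluing with at most $k$ bases, $O(k)$ seams, and $X=\mathbb{R}^2/\Gamma$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is discrete and cocompact.
So its rotations have order $1$, $2$, $3$, $4$, or $6$, and its translations form a subgroup of index at most 12.
Choose a tile $P_i$ from each orbit, and identify it with $P$ so that its stabilizer is the group of a base $(H_i,F_i)$.

\textbf{Breaks.}
A \emph{vertex} is a point in at least three tiles.
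Every tile has one, since otherwise its boundary would lie in a second tile, which is a disk and would contain it.
Modulo translations, the tiling is thus a map on the torus with at most $12k$ faces and minimum degree at least three.
By Euler's formula it has at most $36k$ edges, so the tiles $P_i$ have $O(k)$ vertices in total.

Let the breaks be the points of the paths $F_i$ that are $\Gamma$-equivalent to a vertex or to an end of one of these paths.
An end that is not a vertex lies in two tiles, and so gives at most four breaks.
Hence there are $O(k)$ breaks.

\textbf{Seams.}
The interior of a seam $e\subseteq F_i$ lies in exactly one tile $\gamma P_h$ other than $P_i$, where $\gamma\in\Gamma$.
The interior of $\gamma^{-1}e$ avoids all $H_h$-images of the ends of $F_h$.
So there is a unique choice of $\gamma$ with $\gamma^{-1}e\subseteq F_h$, and $e'=\gamma^{-1}e$ is a seam.
Let $\varphi_e$ be the restriction of $\gamma^{-1}$.
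Uniqueness gives $\varphi_{e'}=\varphi_e^{-1}$.
These are the identifications made by $\Gamma$, so $X=\mathbb{R}^2/\Gamma$ and the gluing is flat.

\textbf{Tightness.}
Let $x$ be an end of $e$.
If $x$ is a vertex, the angles of $P_i$ and $\gamma P_h$ at $x$ sum to less than $2\pi$.
Otherwise these are the only tiles containing $x$, and $x$ is equivalent to an end of a path.
Then $x$ is an end of $F_i$ or $\gamma^{-1}x$ is an end of $F_h$.
\end{proof}

\subsection{Enumerating schemes}

\begin{lemma}
\label{lem:schemes}
In $2^{O(k)}$ time, one can list schemes with at most $k$ bases and $O(k)$ seams that include, up to reordering the bases, the scheme of every gluing constructed in Lemma~\ref{lem:necessary}.
\end{lemma}

\begin{proof}
The quotient $\mathbb{R}^2/\Gamma$ is a compact connected surface with nonnegative Euler characteristic.
Cap each of its boundary circles with a disk.
The seams and mirror paths form a map with $O(k)$ edges on the resulting closed surface, whose faces are the disks $P/H_i$ and the caps.
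The scheme is determined by this map and $O(1)$ bits per side of an edge.
These bits identify the caps, folded seams, and mirror paths, and the base, start, and direction of each $F_i$.

The map itself has an $O(k)$-bit description by a tree-cotree decomposition~\cite{Eppstein}.
Its edges split into a spanning tree, a spanning tree of the dual, and at most two other edges.
Deleting the edges of the dual tree leaves a map with one face.
This is described by a plane tree, together with the places of attachment and the twists of the other two edges.
The deleted edges are noncrossing chords of that face, described by a word of parentheses and separators of length $O(k)$.
Decode all such descriptions.
\end{proof}

\section{Paired Factorizations}
\label{sec:paired}

Let $V=\$V_1\$V_2\cdots\$V_j\$$, where each $V_i$ is a given factor of $TT$.
Each \emph{separator} $\$$ is a distinct new letter, complementary to no letter.
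Queries on $V$ are made within the factors $V_i$, and no run contains a separator.

\begin{definition}
A \emph{paired factorization} of $V$ partitions its positions into \emph{items}.
Each item is either a \emph{cut}, which is a single position, or a \emph{block}, which is a nonempty interval.
Every separator is a cut, and no two blocks are adjacent.
Each block $I$ has a map $\varphi_I(x)=\pm x+c_I$ taking it onto a block $I'$, possibly $I$ itself, such that $\varphi_{I'}=\varphi_I^{-1}$ and:
\begin{enumerate}
\item[(P1)] $V[\varphi_I(x)]=\overline{V[x]}$ for all $x\in I$.
\item[(P2)] This equation fails for both cuts $x$ adjacent to $I$.
\end{enumerate}
\end{definition}

Condition (P2) plays the role of admissibility in~\cite{LW}.
The \emph{shape} of a paired factorization lists the kinds of its items in order (separator, other cut, or block), and the partner and sign of each block.
Given the shape, (P2) depends only on the letters at the cuts.

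Fix a shape with $m$ items and a sequence of cut letters that occur together in some paired factorization.
Among all such factorizations, let the \emph{target} be the one whose sequence of item lengths is lexicographically least.
We describe a procedure that knows the shape, reads $O(m)$ bits of \emph{advice} depending on the target, and reconstructs the target.
Until Theorem~\ref{thm:paired}, all items are those of the target.

\subsection{Runs}

The following facts are standard consequences of the theorem of Fine and Wilf~\cite{FW}.

\begin{lemma}
\label{lem:runs}
Let $R$ be a run with least period $p$.
\begin{enumerate}
\item[(a)] Every subinterval of length at least $2p$ has least period $p$ and run $R$.
\item[(b)] Two subintervals of length $p$ spell the same word exactly when their first positions are congruent modulo $p$.
\item[(c)] A different run, with least period $q$, shares fewer than $p+q$ positions with $R$.
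\end{enumerate}
\end{lemma}

At any time, each pair $\{I,I'\}$ and its blocks are in one of three states:
\begin{itemize}
\item \emph{Pinned}: the procedure knows $I$ and $I'$.
\item \emph{Located}: $|I|\geq40\per(I)$, and the procedure knows $\per(I)$ and the runs of $I$ and $I'$.
\item \emph{Open}: the initial state.
\end{itemize}
The state of a pair only moves from open to located or pinned, or from located to pinned.
Knowing one position $x\in I$ and its image $\varphi_I(x)$ suffices to pin the pair.
Indeed, $I$ is the maximal interval around $x$ satisfying the equation in (P1), and two LCE queries find it.

\begin{lemma}
\label{lem:locate}
Let $Q\subseteq I$ be an interval with $|Q|\geq2\per(Q)$ and $|I|\geq40\per(Q)$.
Given $\per(Q)$, the run $R$ of $Q$, and the run $R'$ of $\varphi_I(Q)$, the pair $\{I,I'\}$ can be pinned or located with $O(1)$ queries and bits of advice.
\end{lemma}

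\begin{proof}
The interval $R\cap I$ is the maximal subinterval of $I$ that contains $Q$ and has period $\per(Q)$, and likewise for $R'\cap I'$.
So $\varphi_I(R\cap I)=R'\cap I'$ by (P1).
If $I\subseteq R$, then $I'\subseteq R'$ and the pair is located.
Otherwise $I$ contains a position just outside $R$, whose image is just outside $R'$.
The advice tells which case holds and, in the second, names these two positions.
\end{proof}

\subsection{The gap tree}

Order the pairs by nonincreasing length, breaking ties arbitrarily.
We define \emph{gaps} recursively, as in a Cartesian tree~\cite{Vuillemin}.
The sequence of all items is a gap.
If a gap contains a block, its \emph{leaders} are its one or two blocks from the earliest pair that it meets.
Deleting the leaders leaves two or three gaps, its \emph{children}.

Each block $I$ leads exactly one gap $G(I)$, and no item of $G(I)$ is longer than $I$.
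The \emph{neighbors} of a gap are the at most two blocks adjacent to it; they lead ancestors of the gap.
For a gap $G$ with leaders, let $\mu(G)$ be the number of its items outside a child with the most items.

\begin{lemma}
\label{lem:tree}
Given the shape, $O(m)$ bits determine the gap tree.
Every position of a block $I$ is within $\mu(G(I))|I|$ of an end of $G(I)$.
Moreover, $\sum_G\log\mu(G)=O(m)$.
\end{lemma}

\begin{proof}
The gap tree is an ordered tree with $O(m)$ nodes, and an in-order traversal lists the blocks.
For the second claim, consider the side of $I$ away from the child with the most items.
Together with $I$, it has at most $\mu(G(I))$ items, each of length at most $|I|$.

Let $\nu(G)$ be the second largest number of items in a child of $G$, so that $\mu(G)\leq2\nu(G)+2$.
The gaps with at least $t$ items form a tree with at most $m/t$ leaves.
So at most $m/t$ gaps have $\nu(G)\geq t$.
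Summing over $t=1,2,4,\dots$ gives the last claim.
\end{proof}

The advice begins with the gap tree.
An open pair $\{I,I'\}$ is \emph{available} if no proper ancestor of $G(I)$ or $G(I')$ has an open leader.
Only available pairs will be pinned or located, except in a final step.
The earliest open pair is always available.

For an available pair, let $q$ be the largest period of a located neighbor of $G(I)$ or $G(I')$, or $1$ if there is none.
The pair is \emph{long} if $|I|\geq40q$.

\subsection{Long pairs}

\begin{lemma}
\label{lem:long}
A long available pair can be pinned or located with $O(1)$ queries.
All such steps together use $O(m)$ bits of advice.
\end{lemma}

\begin{proof}
The \emph{span} of $G(I)$ is the set of its positions outside the runs of its located neighbors.
It is an interval, possibly empty, and is known to the procedure because each neighbor is pinned or located.
Divide $G(I)$ into three intervals: the span and, on either side, a possibly empty part of a neighbor's run.
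Do the same for $G(I')$.

These divisions and $\varphi_I$ cut $I$ into at most five intervals.
So there is an interval $J\subseteq I$ with $|J|\geq|I|/5$ such that each of $J$, $\varphi_I(J)$ lies in a span or in the run of a located neighbor.
The advice tells which.
Let the \emph{scale} $\ell$ be the power of two with $|I|/20<\ell\leq|I|/10$.
Then $|J|\geq2\ell$ and $\ell>2q$.

\textbf{Case 1: two runs.}
By Lemma~\ref{lem:runs}(a), these are the runs of $J$ and $\varphi_I(J)$, and $\per(J)\leq q$ is known.
Apply Lemma~\ref{lem:locate}.

\textbf{Case 2: a span and a run.}
Exchanging $I$ and $I'$ if necessary, let $J$ lie in the span.
The advice names $\ell$ and an interval $Q\subseteq J$ of length $\ell$ that starts at a multiple of $\ell$.
Then $\varphi_I(Q)$ lies in the known run, so $\per(Q)$ is the period of that run.
Compute the run of $Q$ and apply Lemma~\ref{lem:locate}.

\textbf{Case 3: two spans.}
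The advice names $\ell$ and $Q$ as in case~2.
It also names an interval $Z\supseteq\varphi_I(Q)$ of length $2\ell-1$ that starts at a multiple of $\ell$.
Trim $Z$ to the factor $V_i$ containing $I'$.
Use an IPM query to find the occurrences in $Z$ of the complement of $V[Q]$, reversed if $\varphi_I$ has negative sign.

If there are at most 40, the advice names $\varphi_I(Q)$ and the pair is pinned.
Otherwise their difference is $\per(Q)\leq\ell/40$, and they all lie in one run.
Compute this run and the run of $Q$, and apply Lemma~\ref{lem:locate}.

\textbf{Naming $Q$ and $Z$.}
By Lemma~\ref{lem:tree}, a position of $I$ in the span is within $20\ell\mu(G(I))$ of an end of the span.
So given $\ell$, naming $Q$ takes $O(\log\mu(G(I)))+O(1)$ bits, and likewise for $Z$ and $G(I')$.
These costs sum to $O(m)$.

\textbf{Naming $\ell$.}
In cases~2 and~3 we say that $\ell$ is named \emph{at} $G(I)$.
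Let $L$ be the largest power of two that is at most the length of the span and at most every scale named at a proper ancestor of $G(I)$.
The procedure knows $L$, and $\ell\leq L$.
The advice gives $\log_2(L/\ell)$ in unary.
Apart from one terminating bit, charge its bits to $G(I)$ and the powers of two $\lambda$ with $\ell<\lambda\leq L$, one bit for each.

Fix $\lambda$.
A gap charged with $\lambda$ has at least $\lambda$ positions, and its items are shorter than $20\ell\leq10\lambda$.
No proper descendant of it is charged with $\lambda$, since the descendant has $L\leq\ell<\lambda$.
So the gaps charged with $\lambda$ are disjoint.
Summing over items $Y$ and powers of two $\lambda$, the total charge is at most
\[
\sum_{Y}\ \sum_{\lambda\geq|Y|/10}\frac{|Y|}{\lambda}\leq20m.\qedhere
\]
\end{proof}

\subsection{Sliding blocks}

Throughout this subsection, suppose that some pair is located, that $p$ is the largest period of a located block, and that every open block is shorter than $40p$.

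Call the located blocks of period $p$ \emph{sliders}.
The \emph{segment} of a slider is the maximal subinterval of its run that contains it and meets no pinned block.
The procedure knows each segment, since the shape gives the order of the blocks.
The \emph{members} of a segment $s$ are the sliders whose segment is $s$.

Every item that is not a member of $s$ shares fewer than $40p$ positions with $s$.
This is immediate for cuts, open blocks, and pinned blocks.
A located block with a different run shares fewer than $2p$, by Lemma~\ref{lem:runs}(c).
A located block with the same run is a slider, and its segment equals $s$ or is disjoint from $s$.
In particular, every slider contained in $s$ is a member of $s$.

Let $B$ be the matrix with a row for each segment and a column for each pair of sliders, whose entry counts the blocks of the pair that are members of the segment.
Each column sums to 1 or 2.
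We use a familiar property of such incidence matrices.

\begin{lemma}
\label{lem:matrix}
Let $B$ be a nonnegative integer matrix whose columns each sum to $1$ or $2$ and are linearly dependent.
Then $Bt=0$ for a nonzero integer vector $t$ with entries in $[-4,4]$.
\end{lemma}

\begin{proof}
Regard rows as vertices, and columns with two ones as edges.
Every other column belongs to a single vertex, so we may assume that this graph is connected.
Choose a spanning tree and a proper coloring $\chi$ of the tree by $\pm1$.
The tree columns are a basis of the vectors orthogonal to $\chi$.
In the expansion of such a vector $b$, the coefficient of an edge is, up to sign, the sum of $\chi_vb_v$ over either side of that edge in the tree.
So if $b$ is integral, the coefficients are integers of absolute value at most $\|b\|_1/2$.

By dependence, either a non-tree column $f$ is orthogonal to $\chi$, or there are two non-tree columns $f,g$, neither orthogonal to $\chi$.
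Expand $b=f$ in the first case and $b=(\chi\cdot g)f-(\chi\cdot f)g$ in the second.
Since $\|b\|_1\leq8$, this gives $t$.
\end{proof}

\begin{lemma}
\label{lem:independent}
For the target, the columns of $B$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise take $t$ from Lemma~\ref{lem:matrix}.
Add $pt_e$ to the length of each block of each slider pair $e$, and keep all other item lengths.
Choose the sign of $t$ so that the first block to change becomes shorter.
Every slider still has length at least $36p$.

The \emph{hull} of a segment is the smallest interval containing its members.
It is a union of items, has period $p$, and contains no other slider.
So distinct hulls are disjoint.
Since $Bt=0$, each hull keeps its length and position, and no item outside the hulls moves.
Inside a hull, the ends of every item move by multiples of $p$.

Hence every item other than a slider spells the same word as before.
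Each slider still has period $p$, and keeps its first $p$ and last $p$ letters.
Paired sliders have equal lengths, so they still satisfy (P1).
The cut letters are unchanged, so (P2) holds too.
This is a paired factorization with the same shape and cut letters and a lexicographically smaller sequence of lengths, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:slide}
All sliders can be pinned with $O(m)$ queries.
All such steps together use $O(m)$ bits of advice.
\end{lemma}

\begin{proof}
\textbf{Residues.}
Let $I,I'$ be paired sliders with runs $R,R'$.
Take the first $p$ letters of $R$, complement them, and reverse them if $\varphi_I$ has negative sign.
Find the result in the first $2p-1$ positions of $R'$ by an IPM query.
By Lemma~\ref{lem:runs}(b), this determines $c_I$ modulo $p$.

Let $x$ be a cut adjacent to $I$.
If $x\in R$ and $\varphi_I(x)\in R'$, periodicity would extend (P1) to $x$, contrary to (P2).
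So $x$ is just outside $R$ or $\varphi_I(x)$ is just outside $R'$.
One bit tells which, and determines both positions modulo $p$.
Thus the ends of all sliders are known modulo $p$.

\textbf{Lengths.}
The \emph{remnants} of a segment are the possibly empty intervals before, between, and after its members.
The length of each remnant $D$ is now known modulo $p$.
The advice gives $\lfloor|D|/p\rfloor$ in unary, which determines $|D|$.
So the total length $b_s$ of the members of each segment $s$ is known.
The vector $z$ of slider lengths satisfies $Bz=b$, and is the only solution by Lemma~\ref{lem:independent}.
Solving this system determines the position of every slider.

\textbf{Advice.}
The cost is $O(1)$ per slider, plus $\sum_D|D|/p$.
At most two items meet a segment without being contained in it, and each contributes less than 40 to this sum.
Charge these contributions to a member of the segment.
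Every block is a slider in at most one step, so the costs so far total $O(m)$.
Every other item $Y$ meeting a remnant is contained in it and has $|Y|<40p$.
Charge $|Y|/p$ to $Y$.

The periods $p$ of successive steps strictly decrease, since a block located later is now open and has $40\per(I)\leq|I|<40p$.
So each run charges $Y$ at most once.
Consider the runs that charge $Y$ and have periods in $[2^i,2^{i+1})$.
Each has length at least $40\cdot2^i$.
Among any three, one is covered by the other two, since all contain $Y$.
By Lemma~\ref{lem:runs}(c) it would be shorter than $8\cdot2^i$.
So there are at most two such runs, and none unless $2^i>|Y|/80$.
The total charge to $Y$ is therefore at most $\sum_{2^i>|Y|/80}2|Y|/2^i=O(1)$.
\end{proof}

\subsection{Algorithm}

\begin{theorem}
\label{thm:paired}
Given $V$ and a shape with $m$ items, $2^{O(m)}$ queries and time suffice to list paired factorizations of $V$ with this shape, including one for every sequence of cut letters that such a factorization can have.
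\end{theorem}

\begin{proof}
First consider a fixed target.
The procedure reads the gap tree.
It reads one bit telling whether a pair is long when the pair becomes available, and again whenever a neighbor of one of its two gaps is pinned.
This takes at most five bits per pair.
It repeats the first applicable step below.
\begin{enumerate}
\item If an available pair is long, apply Lemma~\ref{lem:long} to the leftmost such pair.
\item If some pair is located, apply Lemma~\ref{lem:slide}.
Its hypothesis holds because the earliest open pair, if any, is available and not long.
\item Otherwise every open block is shorter than 40, for the same reason.
Read their lengths from the advice and stop.
\end{enumerate}
Steps~1 and~2 each change the state of a pair, so there are at most $2m$ of them.
At the end all item lengths are known, and so is the target.
In total, the procedure reads $O(m)$ bits and performs $m^{O(1)}$ queries and arithmetic operations.

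Now run the procedure on every advice string of this length, abandoning a run if an operation is undefined or the bounds are exceeded.
Check each result using $O(m)$ queries, and list it if it is a paired factorization of the given shape.
The target for every possible sequence of cut letters is listed.
\end{proof}

\section{From Gluings to Factorizations}
\label{sec:reduction}

Given a scheme, let $V_i$ be the factor of $TT$ along $F_i$ that lies strictly between the letters representing the ends of $F_i$.
For a general polygon, an end in the middle of a side is represented by that side.
The omitted letters correspond to the separators of $V$.

\subsection{Polyominoes}

Tiles may be offset from one another by arbitrary real amounts.
The next lemma removes these offsets.

\begin{lemma}
\label{lem:round}
If a polyomino has a tight flat gluing, then it has one with the same scheme in which every break is a multiple of a quarter of an edge from a lattice point.
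\end{lemma}

\begin{proof}
Measure length along each $F_i$ from its start, in units of half an edge.
Corners and ends of paths then have integer coordinates.
Let $\rho(x)=x$ for integers $x$, and $\rho(x)=\lfloor x\rfloor+1/2$ otherwise.
Move each break $x$ to $\rho(x)$.
This changes no angle at a break, so flatness and tightness persist provided that we still have a gluing with the same scheme.

Let $e$ be a seam with $\varphi_e(x)=\pm x+c$.
For each end $x$ of $e$, tightness implies that $x$ or $\varphi_e(x)$ is a corner or an end of a path, and so is an integer.
If $c$ is an integer, then both are integers, and $e$ and $e'$ do not change.

Otherwise $e$ and $e'$ are straight, since $\varphi_e$ maps interior corners to corners.
They remain straight after the move.
As $\rho$ commutes with negation and with adding integers, $x\mapsto\pm x+\rho(c)$ maps the new ends of $e$ to the new ends of $e'$.
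Finally, $e$ does not shrink to a point.
If both its ends lay between the same consecutive integers, their images under $\varphi_e$ would be distinct integers at distance less than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for polyominoes]
In a gluing given by Lemma~\ref{lem:round}, every break is at a position of $T$, and every seam has a position of $T$ in its interior.
Take the breaks as cuts and the interiors of the seams as blocks.
The angle condition gives (P1), and tightness gives (P2).
So we obtain a paired factorization of $V$ with $O(k)$ items, whose shape is determined by the scheme.
Conversely, every paired factorization of this shape defines a gluing with this scheme.
Whether that gluing is flat depends only on the cut letters.

For each scheme from Lemma~\ref{lem:schemes}, apply Theorem~\ref{thm:paired} and test the resulting gluings for flatness.
If one is flat, then $P$ has a $k$-isohedral tiling by Lemma~\ref{lem:sufficient}.
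If $P$ has such a tiling, then a flat gluing is found by Lemmas~\ref{lem:necessary}, \ref{lem:schemes}, and~\ref{lem:round}.
The total cost is $2^{O(k)}$.
\end{proof}

\subsection{Polygons}

\begin{proof}[Proof of Theorem~\ref{thm:main} for polygons]
\textbf{The factorization.}
Consider a gluing from Lemma~\ref{lem:necessary}.
The \emph{block} of a seam $e$ consists of the corners in its interior, and the sides contained in $e$ that $\varphi_e$ maps onto sides.
These letters are consecutive, and there may be none.
All other letters of $V$ are cuts.
Every cut is a corner or side containing a break, so there are $O(k)$ items.
Blocks are separated by cuts and satisfy (P1).

For (P2), consider a letter adjacent to a block and the corresponding letter adjacent to its partner.
We may assume that neither is a separator.
If they are corners, then they are ends of the seams, and are not complementary by tightness.
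Suppose that they are sides of equal length.
Since they are not in the blocks, both seams end in the interiors of these sides.
The angles there sum to $2\pi$, contradicting tightness.

\textbf{The tails.}
Removing the block from a seam leaves at most two straight \emph{tails}; a seam with no block is a single tail.
Each tail lies in a side that is a cut, or in a half-side at an end of some $F_i$.
The tail lengths satisfy a linear system: they are positive, corresponding tails have equal lengths, and the tails in each such side or half-side fill it.

A \emph{layout} records which breaks are corners, and which seams have a block, an initial tail, or a final tail.
A scheme has $2^{O(k)}$ layouts.
The scheme and layout determine the shape, and together with the cut letters they determine the linear system and the angles at the breaks.
So any paired factorization with the same shape and cut letters, together with any solution of the system, defines a flat gluing.

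\textbf{The algorithm.}
For every scheme and layout, apply Theorem~\ref{thm:paired} and try to solve the system for each listed factorization.
Its nonnegative solutions form a polytope with $O(k)$ variables and constraints, whose vertices can be listed with $2^{O(k)}$ arithmetic operations.
A positive solution exists exactly when there are vertices and their average is positive.
Accept if the result is a flat gluing, which takes $O(k)$ queries to check.
Correctness follows from Lemmas~\ref{lem:sufficient}--\ref{lem:schemes}.
\end{proof}

\section{Running Times}
\label{sec:times}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:times}]
Each letter of $T$ is determined by at most two consecutive letters of the boundary word, and $|S|=O(n)$.
It remains to implement the queries of Theorem~\ref{thm:main}.

\textbf{Packed words.}
Compute the packed word $S$ in $O(n/\log n)$ time, using lookup tables on pieces of $\varepsilon\log n$ letters for a small constant $\varepsilon$.
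A packed word of length $O(n)$ over a fixed alphabet can be preprocessed deterministically in $O(n/\log n)$ time to answer LCE queries~\cite{KK} and IPM queries~\cite{KRRW} in $O(1)$ time.

\textbf{Grammars.}
Compute the first and last letters generated by each symbol.
In every rule, insert the angles between consecutive symbols, and then replace each original terminal by seven straight angles.
Adding the angle that closes the boundary gives a grammar of size $O(g)$ for $T$, and hence one for $S$.
After $O(g\log n)$ preprocessing time, LCE queries~\cite{I} and IPM queries~\cite{DK} on such a grammar take $O(\log n)$ time.

\textbf{Updates.}
Each update changes the boundary word, $T$, its complement, and their reverses by $O(1)$ splits, concatenations, and new letters.
Then $O(1)$ concatenations give $S$.
The structure of~\cite{GKKLS} supports these operations and LCE queries in $O(\log N)$ time with high probability, and it supports IPM queries within the same bound~\cite{DK}.
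The word needs to bound a polyomino only when it is tested; at other times a dummy letter stands for any undefined angle.

\textbf{Quantum queries.}
An LCE query is a search for a first mismatch, which takes $\widetilde{O}(\sqrt{n})$ time by minimum finding~\cite{DH}.
Deciding whether a pattern occurs in a text of length $O(n)$ also takes $\widetilde{O}(\sqrt{n})$ time~\cite{RV}.
Binary search then finds the first, second, and last occurrences, which answer an IPM query.
Repeating each search $O(k+\log n)$ times bounds the total error.

\textbf{Constant space.}
Compute letters of $S$ as needed.
Answer LCE queries by scanning, and IPM queries by the linear-time, constant-space string matching algorithm of Galil and Seiferas~\cite{GalilSeiferas}.
\end{proof}

Parts~3 and~5 also hold for general polygons, with edits applied to the angle word.
For part~3, a balanced search tree assigns integer names to the lengths and angles.

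\subsection{Lower bounds}

\begin{theorem}
For every $k$, deciding whether a polyomino with $n$ edges has a $k$-isohedral tiling requires reading $\Omega(n/\log n)$ words of the packed input, even with randomization and bounded error.
A quantum algorithm requires $\Omega(\sqrt{n})$ oracle calls.
\end{theorem}

\begin{proof}
Let $A_0=\Right^2\Up^2\Right^2\Down^2\Right^2$, a bump of width two, and $A_1=\Right^2\Down^2\Right\Up^2\Right^3$, a slot of width one.
They have the same length and displacement.
Write a large even $n$ as $20t+2h$ with $8\leq h\leq17$.
For $x\in\{0,1\}^t$, let $P_x$ be the polyomino with boundary word
\[
\Up^h\,A_{x_1}\cdots A_{x_t}\,\Down^h\,(\Left^2\Up^2\Left^2\Down^2\Left^2)^t.
\]
If $x=0$, the translations generated by $(6t,0)$ and $(0,h)$ give an isohedral tiling.

Otherwise $P_x$ has a slot.
In any tiling, some other tile shares a segment with the bottom of this slot, and so has the same axis directions and contains a point strictly inside the slot.
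Since $P_x$ is a union of axis-parallel $2\times2$ squares, that tile contains such a square through this point.
The square overlaps a wall of the slot.
So $P_x$ has no tiling at all.

A correct algorithm therefore computes the OR of $t=\Theta(n)$ bits.
On input $P_0$ it must, for each $i$, read a machine word depending on $x_i$ with probability $\Omega(1)$.
Each word depends on $O(\log n)$ of the bits, giving the first bound.
Each letter depends on at most one bit, so the second follows from the $\Omega(\sqrt{t})$ quantum lower bound for OR~\cite{BBBV}.
\end{proof}

\section{Conclusion}

For fixed $k$, the word RAM complexity of recognizing $k$-isohedral polyominoes is $\Theta(n/\log n)$, and the quantum complexity is $\sqrt{n}$ up to logarithmic factors.
These bounds rely on the promise that the input bounds a polyomino.
The promise can be checked in $O(n)$ time~\cite{BKP}, but that is now slower than the tiling test.

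\begin{openproblem}
Can it be decided in $O(n/\log n)$ time whether a packed word is the boundary word of a polyomino?
\end{openproblem}

We have not shown that the bounds for grammars and updates are optimal, nor that the dependence on $k$ is.

\begin{openproblem}
Can isohedrality be decided in $O(g)$ time from a grammar of size $g$?
\end{openproblem}

\begin{openproblem}
Can it be decided in $2^{o(k)}n^{O(1)}$ time whether a polyomino has a $k$-isohedral tiling?
\end{openproblem}

\end{document}
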